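# The sharp decay threshold for solitons of the Novikov–Veselov equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** At every nonzero energy, a travelling wave of the Novikov–Veselov equation that is $o(|x|^{-2})$ vanishes. The exponent 2 is optimal for both signs of the energy: we construct smooth travelling waves that are $O(|x|^{-2})$, including at negative energy. Among waves decaying faster than $|x|^{-3/2}$ by a power, we find all possible velocities at positive energy. At every nonzero energy we find exactly which velocities admit non-rational waves in this class.

## 1. Introduction

Identify $x\in\mathbb R^2$ with $z=x_1+ix_2$, and write $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$. The Novikov–Veselov equation at energy $E\in\mathbb R$ is
$$\partial_tv=4\operatorname{Re}\big(4\partial^3v+\partial(vw)-E\partial w\big),\qquad \bar\partial w=-3\partial v,\qquad v=\bar v.\tag{1}$$
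A *soliton* with velocity $c\in\mathbb C$ is a solution $v=V(x-ct)$, $w=W(x-ct)$ with $V\in C^3(\mathbb R^2)$, $W$ continuous, and $W\to0$ at infinity. By Liouville's theorem, $v$ determines the decaying function $w$. So it is no restriction to assume that $w$ travels with $v$, and $V\equiv0$ implies $W\equiv0$.

### Previous results

- R. G. Novikov [N] proved that there are no nonzero exponentially localized solitons for $E>0$. Kazeykina and Novikov [KN1] proved the same for $E<0$.
- The strongest nonexistence theorem for $E\ne0$ known to me is due to Kazeykina [K]: if $V\in C^4$ and $\partial_x^jV=O(|x|^{-3-|j|-\varepsilon})$ for $|j|\le4$, then $V\equiv0$.
- For $E>0$, Grinevich and Zakharov constructed rational solitons that are $O(|x|^{-2})$ [G]. By [KN2, Lemmas 2.1, 2.2], their velocities are exactly the $c\notin 6E\mathcal D$, where $\mathcal D$ is the closed deltoid
$$\mathcal D=\{\omega_1+\omega_2+\omega_3:\ |\omega_j|=1,\ \omega_1\omega_2\omega_3=1\}.$$
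- For $E<0$, the existence of bounded algebraically localized solitons was left open in [KN1].

### New results

**Theorem 1.** *For every $E\neq0$ and $c\in\mathbb C$ there is $\varepsilon_0>0$ such that every soliton with energy $E$, velocity $c$ and*
$$\limsup_{|x|\to\infty}|x|^2|V(x)|<\varepsilon_0$$
*is zero. In particular, $V=o(|x|^{-2})$ implies $V\equiv W\equiv0$.*

No bound on the derivatives of $V$ is assumed. The next theorem shows that the exponent is optimal for every $E\ne0$, and answers the question in [KN1].

**Theorem 2.** *Let $a,b>0$ and*
$$\tau=b^2x_1^2+a^2x_2^2-\frac{a^2}{b^2}\sin^2(bx_2)+\frac{b^2}{4a^2}.$$
*Then $V=-2\Delta\log\tau$, $W=24\,\partial^2\log\tau$ is a smooth soliton with $E=b^2-a^2$ and $c=-18a^2-6b^2$. The functions $V,W$ and all their derivatives are $O(|x|^{-2})$, and $V$ is not rational.*

**Theorem 3.** *Let $E\ne0$, and let a soliton satisfy $V=O(|x|^{-\alpha})$ for some $\alpha>3/2$.*

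*(a) If $c\in6E\mathcal D$, then $V\equiv0$.*

*(b) If $c^3\notin(-\infty,0)$, then $V$ is a rational function.*

By [KN2], part (a) is sharp for $E>0$. Part (b) is sharp for all $E\ne0$. Indeed, $\mathcal D\cap\mathbb R=[-1,3]$, so Theorem 2 realizes every negative $c\notin6E\mathcal D$, and (1) is invariant under rotation by $2\pi/3$. I do not decide whether nonzero rational solitons exist for $E<0$.

### Method

As in [KN1, K], we apply Liouville's theorem to Faddeev's eigenfunctions. The scattering data used there are given by integrals that need not converge under our hypotheses. We work instead with the six-dimensional space of joint solutions of the two operators in Manakov's representation [M].

Theorem 3(b) is analogous to the theorem of Liu, Wei and Yang [LWY] for KP-I. The function $\tau$ comes from the Pfaffian formula for iterated Moutard transformations [AN], applied to $e^{\pm ax_1}\cos bx_2$ and $e^{\pm ax_1}\sin bx_2$. Moutard transformations were used to build oscillating potentials at positive energy in [NTT].

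We use two cited results besides textbook facts.

- **Nečas's inequality** [Ne]. On a disc $B$, $\|f\|_{L^2(B)}\le C\sum_{|j|\le2}\|\partial_x^jf\|_{H^{-2}(B)}$.
- **Kato's theorem** [Ka]. If $V$ is continuous, $V=o(1/|x|)$ and $E>0$, then $-\Delta\phi+V\phi=E\phi$ has no nonzero solution in $L^2(\mathbb R^2)$.

Put $u=(V-E)/4$, $p_0=c/8$ and $p=p_0+W/4$. Elliptic regularity gives $W\in C^2$, and the soliton equations become
$$\bar\partial p=-3\partial u,\qquad \operatorname{Re}\partial(\partial^2u+pu)=0.\tag{2}$$
The scaling $(V,W)\mapsto b^2(V,W)(b\,\cdot)$ multiplies $E$ and $c$ by $b^2$.

## 2. Proof of Theorem 2

By scaling, take $b=1$, and put $\beta=a^2$. Then $E=1-\beta$, $c=-18\beta-6$, and
$$\tau=x_1^2+h(x_2),\qquad h(y)=\beta(y^2-\sin^2y)+\frac1{4\beta}.$$
We have $\tau\asymp1+|x|^2$ and $\nabla\tau=O(|x|)$, and the higher derivatives of $\tau$ are bounded. This gives smoothness and decay. Since $x_1^2V\to4-8\beta\sin^2x_2$ as $x_1\to\infty$, $V$ is not rational.

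The first equation in (2) is immediate. For the second, use Hirota's bilinear derivatives, with $D_z=(D_1-iD_2)/2$:
$$\partial^2u+pu+\frac{cE}{32}=-\tau^{-2}\Big(D_z^3D_{\bar z}+\frac c8D_zD_{\bar z}+\frac{3E}4D_z^2\Big)\tau\cdot\tau=-\frac{X-iY}{16\tau^2}.$$
Here
$$\begin{aligned}X&=\big[D_1^4-D_2^4-12\beta D_1^2-6(\beta+1)D_2^2\big]\tau\cdot\tau\\&=24-2(\tau h''''-4h'h'''+3h''^2)-12\beta(8h-4\tau)-12(\beta+1)(\tau h''-h'^2),\\Y&=2D_1D_2\big[D_1^2+D_2^2+3E\big]\tau\cdot\tau=-8x_1(h'''+3Eh').\end{aligned}$$
Let $g=4(h'''+3Eh')$. Then $Y=\tau^2\partial_{x_1}(g/\tau)$, and
$$X-\tau^2\partial_{x_2}(g/\tau)=-6\tau\,[h''''+4h''-8\beta]+6\,[2h'h'''+4h'^2-h''^2-16\beta h+4].$$
Both brackets vanish, because $h''=4\beta\sin^2y$ and $2h'(h'''+2h')=4\beta^2(4y^2-\sin^22y)$. Hence $\partial^2u+pu=\mathrm{const}+\frac i8\bar\partial(g/\tau)$. Applying $\partial$ gives $\frac i{32}\Delta(g/\tau)$, which is purely imaginary. ∎

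## 3. The space of joint solutions

From now on $E=-4\sigma$ with $\sigma=\pm1$, and $V=O(|x|^{-\alpha})$ with $3/2<\alpha<2$.

The Beurling transform is an $L^2$ isometry, and by Liouville's theorem
$$W(z)=\frac3\pi\,\mathrm{p.v.}\!\int\frac{V(\zeta)}{(z-\zeta)^2}\,d^2\zeta.\tag{3}$$
Let $B_x$ be the unit disc centred at $x$. Splitting (3) at $|\zeta-x|=2$ gives
$$m(x):=\big\||V|+|W|\big\|_{L^2(B_x)}=O(|x|^{-\alpha}\log|x|)=O(|x|^{-3/2}).$$

### 3.1. A flat system

For $\mu\in\mathbb C$ consider
$$\partial\bar\partial\psi=u\psi,\qquad(\partial^3+\bar\partial^3+p\partial+\bar p\bar\partial)\psi=\mu\psi.\tag{4}$$
Put $\psi_j=\partial^j\psi$ and $\psi_j'=\bar\partial^j\psi$ for $j=1,2$. Put $\theta=\partial^3\psi+p\partial\psi$ and $\theta'=\mu\psi-\theta$. In the six unknowns $\psi,\psi_1,\psi_2,\psi_1',\psi_2',\theta$, system (4) reads
$$\begin{gathered}\partial\psi=\psi_1,\qquad\partial\psi_1=\psi_2,\qquad\partial\psi_2=\theta-p\psi_1,\\ \bar\partial\psi_1=u\psi,\qquad\bar\partial\psi_2=u_z\psi+u\psi_1,\qquad\bar\partial\theta=(u_{zz}+pu)\psi-u_z\psi_1+u\psi_2,\end{gathered}$$
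together with the six equations obtained by exchanging $z\leftrightarrow\bar z$, $p\leftrightarrow\bar p$, $\psi_j\leftrightarrow\psi_j'$ and $\theta\leftrightarrow\theta'$.

The coefficients are $C^1$. The compatibility conditions for $\psi,\psi_j,\psi_j'$ follow from $\bar\partial p=-3u_z$. The system gives $\partial(\bar\partial\theta)=\psi\,\partial(u_{zz}+pu)+u\theta$, and likewise for $\theta'$. So the last condition, $\partial(\bar\partial\theta)+\bar\partial(\partial\theta')=\mu u\psi$, follows from (2).

By Frobenius's theorem, the solutions $\psi$ form a six-dimensional space $S_\mu\subset C^3(\mathbb R^2)$ with a basis that is entire in $\mu$. In particular, an $L^2_{\rm loc}$ limit of elements of $S_{\mu_n}$, with $\mu_n\to\mu$, lies in $S_\mu$.

### 3.2. The free system

Let $A_0=\partial^3+\bar\partial^3+p_0\partial+\bar p_0\bar\partial$. For $\lambda\ne0$ define
$$e_\lambda=e^{\lambda z+\sigma\bar z/\lambda}=e^{k(\lambda)\cdot x},\qquad\eta(\lambda)=\operatorname{Re}k(\lambda)\in\mathbb R^2,$$
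$$P(\lambda)=\lambda^3+p_0\lambda+\sigma\bar p_0\lambda^{-1}+\sigma\lambda^{-3}.$$
Then $\partial\bar\partial e_\lambda=\sigma e_\lambda$ and $A_0e_\lambda=P(\lambda)e_\lambda$. With $\tilde\lambda=\sigma/\bar\lambda$, we have
$$P(\tilde\lambda)=\overline{P(\lambda)},\qquad \eta(\lambda)\cdot x=\operatorname{Re}\big((\lambda+\tilde\lambda)z\big).$$
If $|\lambda|\ne1$, then $\eta(\lambda)\neq0$, and $\eta(\lambda')=\eta(\lambda)$ only for $\lambda'\in\{\lambda,\tilde\lambda\}$.

Let $K$ be the set of zeros of $P'$ off the unit circle.

**Lemma 1.** *If $c\in6E\mathcal D$, then $K=\emptyset$. Otherwise $K$ consists of four simple zeros of $P'$, and $P$ is real at one of them only if $c^3<0$.*

*Proof.* With $d=c/(6E)$ and $\lambda^2=\sigma\omega$,
$$\lambda^4P'(\lambda)=3\sigma(\omega^3-d\omega^2+\bar d\omega-1).$$
The roots of the cubic have product 1 and are permuted by $\omega\mapsto1/\bar\omega$. They are all unimodular exactly when $d\in\mathcal D$. Otherwise they are $r^{\pm2}e^{i\vartheta}$ and $e^{-2i\vartheta}$, with $r>1$, and
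$$d=e^{i\vartheta}(r^2+r^{-2}+e^{-3i\vartheta}).$$
For $a\in K$, substitution gives
$$\sqrt\sigma\,P(a)=\pm2\Big[(r+r^{-1})^3\cos\tfrac{3\vartheta}2\pm i(r-r^{-1})^3\sin\tfrac{3\vartheta}2\Big].$$
So $P(a)\in\mathbb R$ forces $e^{3i\vartheta}=\sigma$, and then $c^3=-24^3(r^2+r^{-2}+\sigma)^3<0$. ∎

Let $J\psi=(\psi,\partial\psi,\partial^2\psi,\partial^3\psi,\bar\partial\psi,\bar\partial^2\psi)$, and write $Je_\lambda=e_\lambda\mathbf e(\lambda)$. Reducing derivatives modulo $\partial\bar\partial-\sigma$ and $A_0-\mu$ gives, for every distribution $\psi$,
$$dJ\psi=MJ\psi+Q_1(\partial\bar\partial-\sigma)\psi+Q_2(A_0-\mu)\psi.\tag{5}$$
Here $Q_1,Q_2$ are constant-coefficient differential operators, and $M=M_1dz+M_2d\bar z$ with constant matrices $M_j$ that are affine in $\mu$.

The functions $\partial_\lambda^je_\lambda$, where $\lambda$ is a root of $P=\mu$ and $j$ is less than its multiplicity, are six independent solutions of the free system ($V=W=0$). Hence
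$$\mathbb C^6=\bigoplus_{P(\lambda)=\mu}H_\lambda,$$
where $\dim H_\lambda$ is the multiplicity. For each $e\in\mathbb R^2$, the matrix $M(e)-k(\lambda)\cdot e$ acts nilpotently on $H_\lambda$.

### 3.3. Behaviour at infinity

To avoid derivatives of $V$, we average the jet $J\psi$. Fix a radial $\rho\in C_c^\infty(\{|x|<1/2\})$ such that $\rho*f=f$ whenever $\Delta f+Ef=0$. This is possible by the mean value property. Put $T\psi=\rho*J\psi$.

**Lemma 2.** *For $L>0$ there are $R_0$, and a constant $C$ depending only on $L,c,\sigma$, such that for $|\mu|<L$, $\psi\in S_\mu$ and $|x|\ge R_0$,*
$$\|\psi\|_{H^2(B_x)}\le C|T\psi(x)|,\qquad dT\psi=(M+N)T\psi.\tag{6}$$
*The matrix form $N=N_1dz+N_2d\bar z$ is smooth in $x$, holomorphic in $\mu$, and satisfies $|N|+|\nabla N|\le Cm$.*

*If $\mu=P(\lambda)$ and $e_\lambda^{-1}T\psi\to\mathbf e(\lambda)$ at infinity, then $\psi/e_\lambda\to1$.*

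*Proof.* Suppose $|V|+|W|\le1$ on $B_x$. Each fourth derivative of $\psi$ is a combination of second derivatives of $\partial\bar\partial\psi$ and first derivatives of $(\partial^3+\bar\partial^3)\psi$. So (4) and Nečas's inequality, applied to $\nabla^2\psi$, give $\|\psi\|_{H^2(B_x)}\le C\|\psi\|_{H^1(B_x)}$.

We claim that $\|\psi\|_{H^1(B_x)}\le C|T\psi(x)|$ when $\sup_{B_x}(|V|+|W|)$ is small, with constants independent of the soliton. Otherwise, after translation, there are solutions on $B_0$ with unit $H^1$ norm, with coefficients tending to the free ones, and with $T\psi(0)\to0$. A subsequence converges in $H^1(B_0)$ to a nonzero free solution with $J\psi(0)=T\psi(0)=0$. This contradicts (5), and proves the inequality in (6).

The same compactness argument, applied to $\psi(x+\cdot)/e_\lambda(x)$, proves the last assertion, since $H^2(B_0)$ embeds compactly in $C(\overline{B_0})$.

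It follows that $T(x):\psi\mapsto T\psi(x)$ is an isomorphism $S_\mu\to\mathbb C^6$ for large $|x|$. Put $N=dT\,T^{-1}-M$. By (5),
$$4NT\psi=(Q_1\rho)*(V\psi)-(Q_2\rho)*(W\partial\psi+\bar W\bar\partial\psi).$$
The right side and its gradient are bounded by $Cm(x)\|\psi\|_{H^1(B_x)}$. This gives the bounds on $N$. ∎

Fix $\mu$ and $\eta\in\mathbb R^2$. Let $\Pi$ be the projection onto the sum of those $H_\lambda$ with $\eta(\lambda)=\eta$, along the others.

**Lemma 3.** *There are $R_1$ and $C=C(\mu,\eta,c,\sigma)$ with the following properties. Suppose $0\neq\psi\in S_\mu$ and $Y=e^{-\eta\cdot x}T\psi$ is polynomially bounded. Then on $|x|\ge R_1$:*

*(i) $0<|Y|\le C|\Pi Y|$. In particular, $\Pi\ne0$.*

*(ii) If all roots of $P=\mu$ with $\eta(\lambda)=\eta$ are simple, then $\inf|Y|>0$.*

*(iii) If $\Pi$ has rank two and $Y_1,Y_2$ come from two independent such solutions, then $\inf|Y_1\wedge Y_2|>0$.*

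*Proof.* Choose two independent directions $e$ such that $(\eta(\lambda)-\eta)\cdot e\ne0$ for every root with $\eta(\lambda)\ne\eta$. Every distant point $x$ lies on a line, in one of these directions, that stays far from the origin. Parametrize this line by $x+te$. On it,
$$Y'=(\Gamma+N(e))Y,\qquad \Gamma=M(e)-\eta\cdot e,$$
and $\epsilon=\sup_t|N(e)|$ is small.

The spectrum of $\Gamma$ is imaginary on $\operatorname{ran}\Pi$ and avoids the imaginary axis on $\ker\Pi$. On $\ker\Pi$, therefore, $d/dt-\Gamma$ has a Green function $G(t)=O(e^{-2\gamma|t|})$ with $\gamma>0$. Since $Y$ is polynomially bounded,
$$Y(t)=e^{t\Gamma}\Pi Y(0)+\int_0^te^{(t-t')\Gamma}\Pi N(e)Y\,dt'+\int_{\mathbb R}G(t-t')(1-\Pi)N(e)Y\,dt'.$$
In the finite norm $\|Y\|=\sup_t e^{-\gamma|t|}|Y(t)|$, this gives $\|Y\|\le C|\Pi Y(0)|+C\epsilon\|Y\|$. This proves (i).

Choose a Hermitian norm in which the $H_\lambda$ are orthogonal. By (6) and (i), along any ray $x=re$ the vector $Z=\Pi Y$ satisfies
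$$\partial_rZ=(iS+\mathcal N)Z+O(m|Z|).\tag{7}$$
Here $S$ is a real scalar on each $H_\lambda$, and $\mathcal N$ acts nilpotently on each $H_\lambda$. Both depend only on $e$.

In case (ii), $\mathcal N=0$, so $\partial_r\log|Z|=O(m)$. In case (iii), apply (i) to all combinations of $Y_1,Y_2$. This shows that the $2\times2$ matrix $(Z_1,Z_2)$ is invertible and that $\partial_r\log|\det(Z_1,Z_2)|=O(m)$. Since $m=O(r^{-3/2})$, integration gives (ii) and (iii). ∎

## 4. Faddeev solutions

Let $\Sigma$ be the finite set of $\lambda$ for which $P(\lambda)$ is a critical value of $P$. Write $C_0$ for the continuous functions vanishing at infinity.

**Proposition 4.** *For $\lambda\in\mathbb C^*\setminus\Sigma$ there is a unique $\psi_\lambda\in S_{P(\lambda)}$ such that $\chi_\lambda:=\psi_\lambda/e_\lambda\to1$ at infinity. It is holomorphic in $\lambda$.*

*Proof.* Uniqueness follows from Lemma 3(ii).

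*Existence.* By (6),
$$\oint_{|x|=R}d\log\det T=\oint_{|x|=R}\operatorname{tr}N=O(R^{-1/2}).$$
So $\det T$ has winding number zero. We may therefore modify $T(x):S_{P(\lambda)}\to\mathbb C^6$ on a disc so that it is smooth and invertible on all of $\mathbb R^2$, and extend $N$ accordingly. Conjugating $\partial,\bar\partial$ by $e_\lambda^{-1}T$ gives commuting operators
$$D=\partial-(M_1-\lambda)-N_1,\qquad\bar D=\bar\partial-(M_2-\sigma/\lambda)-N_2.$$

The matrix $M_2-\sigma/\lambda$ is diagonalizable. For every $b\in\mathbb C$, the operator $\bar\partial-b$ has the fundamental solution $e^{b\bar z-\bar bz}/(\pi z)$, and has no kernel in $C_0$. Hence $\bar\partial-(M_2-\sigma/\lambda)$ has a fundamental solution $g=O(1/|x|)$.

The operator $\mathcal KY=g*(N_2Y)$ maps bounded sets of $L^\infty$ to equicontinuous sets of functions that are uniformly $O(|x|^{-1/2})$. So it is compact on $C_0$, and
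$$\mathcal Z=\ker(1-\mathcal K)=\{Y\in C_0:\bar DY=0\}$$
is finite-dimensional.

Interior elliptic estimates give $\nabla Y\in C_0$ for $Y\in\mathcal Z$, so $D\mathcal Z\subset\mathcal Z$. Suppose $\mathcal Z\ne0$. Then it contains an eigenvector of $D$, which must have the form $e^{\kappa z}e_\lambda^{-1}T\psi$ with $0\ne\psi\in S_{P(\lambda)}$. Its modulus is $e^{-\eta\cdot x}|T\psi|$ for some $\eta$, and tends to zero. This contradicts Lemma 3(ii).

Thus $1-\mathcal K$ is invertible, and there is $X\in\mathbf e(\lambda)+C_0$ with $\bar DX=0$. Interior estimates give $DX\in\mathcal Z=0$. So $X=e_\lambda^{-1}T\psi_\lambda$ for some $\psi_\lambda\in S_{P(\lambda)}$, and $\chi_\lambda\to1$ by Lemma 2.

*Holomorphy.* Locally, the roots $\lambda_1=\lambda,\lambda_2,\dots,\lambda_6$ of $P=P(\lambda)$ are holomorphic in $\lambda$. For $j\ge2$, the functions $\lambda_j-\lambda$ and $1/\lambda_j-1/\lambda$ cannot both be constant. So we can choose a direction $e$ for which all the functions $b_j=(k(\lambda_j)-k(\lambda))\cdot e$, $j\ge2$, are nonconstant. Put $b_1=0$.

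Restrict $X$ to a distant line in direction $e$, and use the basis $\mathbf e(\lambda_j)$. The limits of $X$ at the two ends give
$$X_j(t)=\delta_{j1}+\int_{\mp\infty}^te^{b_j(t-t')}(N(e)X)_j(t')\,dt'.$$
The lower limit $-\infty$ is allowed if $\operatorname{Re}b_j\le0$, and $+\infty$ is allowed if $\operatorname{Re}b_j\ge0$.

The integral of $m$ over the line is small, so each allowed choice of limits gives a uniform contraction in $L^\infty$. Hence $X(0)$ is continuous on each of the finitely many closed sets of $\lambda$ on which a fixed choice is allowed, and so is continuous. It is holomorphic off the analytic arcs $\operatorname{Re}b_j=0$, $j\geq2$, and hence everywhere by Morera's theorem. Applying $T^{-1}$ at one point finishes the proof. ∎

## 5. Locating the singularities

Fix $s$ with $1/2<s<\alpha-1$. Let $L^2_t$ be the space with norm $\|f\|_t=\|\langle x\rangle^tf\|_{L^2}$.

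Call $f$ *negligible* if $R^{-2}\int_{|x|<R}|f|\to0$. Since $s<1$, elements of $L^2_{-s}$, and products of two such elements, are negligible. Also, no nonzero distribution in $H^{-s}(\mathbb R^2)$ has finite support.

The following estimate is a variant of one due to Agmon [A]. Put $\nabla_\eta=\nabla+\eta$ and $L_\eta=\nabla_\eta\cdot\nabla_\eta+E$.

**Lemma 5.** *If $0\ne\eta\in\mathbb R^2$, $f\in C_0+L^2_{-s}$ and $L_\eta f\in L^2_s$, then*
$$(1+|\eta|)\|f\|_{-s}+\|\nabla_\eta f\|_{-s}\le C\|L_\eta f\|_s,$$
*with $C$ independent of $\eta$.*

*Proof.* First let $f$ be a Schwartz function. In one variable, $\sup|h|\le\|h'-bh\|_{L^1}$ for every $b\in\mathbb C$ and every Schwartz $h$. After Fourier transformation in $x_2$, $L_\eta$ factors as $(\partial_1+\eta_1-q)(\partial_1+\eta_1+q)$ with $q=q(\xi_2)\in\mathbb C$. Using both orders of the factors and averaging gives
$$\sup_{x_1}|(\partial_1+\eta_1)\hat f|\le\int|\widehat{L_\eta f}|\,dx_1.$$
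The same holds with the variables exchanged. Cauchy–Schwarz and Plancherel then give $\|\nabla_\eta f\|_{-s}\le C\|L_\eta f\|_s$.

Pair $\eta\cdot\nabla_\eta f$ and $L_\eta f$ with $\langle x\rangle^{-2s}\bar f$ and integrate by parts. With all norms in $L^2_{-s}$, we get
$$(|\eta|-1)\|f\|\le\|\nabla_\eta f\|,$$
$$|E|\|f\|^2\le\|f\|\|L_\eta f\|+\|\nabla_\eta f\|^2+(2|\eta|+1)\|f\|\|\nabla_\eta f\|.$$
These prove the estimate for $|\eta|\ge2$ and $|\eta|\le2$, respectively.

The symbol of $L_\eta$ has at most two real zeros. Test functions vanishing near them are dense in $H^s$, by duality. So for every $g\in L^2_s$, the equation $L_\eta f_1=g$ has a solution satisfying the estimate. Take $g=L_\eta f$. Then $f-f_1$ is a negligible exponential polynomial with real frequencies, and so is zero. ∎

Let $\nu(\lambda)=\|\chi_\lambda-1\|_{-s}$. For $\lambda\notin\Sigma$ with $|\lambda|\ne1$, apply Lemma 5 to $f_\lambda=e^{-\eta\cdot x}(\psi_\lambda-e_\lambda)$, with $\eta=\eta(\lambda)$. Since $V\in L^2_s$,
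$$(1+|\eta|)\,\nu(\lambda)+\|\nabla_\eta f_\lambda\|_{-s}\le C+C\|f_\lambda\|_{s-\alpha}<\infty.\tag{8}$$
As $s-\alpha<-s$, it follows that $\nu(\lambda)\to0$ when $\lambda\to0$ or $\lambda\to\infty$.

A *bound state at* $a\in\mathbb C^*$ is a nonzero $\phi\in S_{P(a)}$ with $\phi/e_a\in L^2_{-s}$. For a bound state, $Y=e^{-\eta(a)\cdot x}T\phi$ lies in $L^2_{-s}$ and is polynomially bounded.

**Lemma 6.** *Let $\lambda_n\to a\in\mathbb C^*$, with $\lambda_n\notin\Sigma$ and $|\lambda_n|\ne1$. Along a subsequence, $\gamma_n=(1+\nu(\lambda_n))^{-1}\to\gamma$ and $\gamma_n\psi_{\lambda_n}\to\phi$ in $L^2_{\rm loc}$, where*
$$0\ne\phi\in S_{P(a)},\qquad \phi/e_a-\gamma\in L^2_{-s}.$$
*In particular, $\phi$ is a bound state if $\nu(\lambda_n)\to\infty$.*

*Proof.* By (8), $\gamma_nf_{\lambda_n}$ and its gradient are bounded in $L^2_{-s}$. So a subsequence converges weakly there and strongly in $L^2_{s-\alpha}$. If $\gamma=0$, the limit is nonzero by (8). If $\gamma>0$, then $\phi\ne0$ because $1\notin L^2_{-s}$. ∎

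**Lemma 7.** *Bound states occur only at points of $K$.*

*Proof.* Let $\phi$ be a bound state at $a\notin K$, and put $\mu=P(a)$.

*Case $|a|\ne1$.* The roots of $P=\mu$ with $\eta(\lambda)=\eta(a)$ are $a$ and possibly $\tilde a$. Both are simple. Lemma 3(ii) contradicts $Y\in L^2_{-s}$.

*Case $|a|=1$, $E=4$.* Here $\phi\in L^2_{-s}$. The function $f=(\Delta+E)\phi=V\phi$ lies in $L^2_{\alpha-s}$, with $\alpha-s>1$. So $\hat f$ is continuous and belongs to $H^1$.

By Lemma 2, $|\rho*(A_0-\mu)\phi|\le Cm|T\phi|$ at infinity, so $\rho*(A_0-\mu)\phi\in L^2$. On the circle $|\xi|^2=E$ we have $\hat\rho=1$, and the symbol of $A_0-\mu$ has at most six zeros. Hence $\hat\phi$ is in $L^2$ near every other point of the circle.

Since $\hat f=(E-|\xi|^2)\hat\phi$ is continuous, it vanishes at those points, and hence on the whole circle. Hardy's inequality gives $\hat f/(E-|\xi|^2)\in L^2$. This function differs from $\hat\phi$ by a finitely supported element of $H^{-s}$, which must be zero. So $\phi\in L^2$, contradicting Kato's theorem.

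*Case $|a|=1$, $E=-4$.* Choose orthonormal coordinates $(t,y)$ with $e_a=e^{2t}$. Put $\Lambda=(4-\partial_y^2)^{1/2}\ge2$. We have $e^{-2t}V\phi\in L^2_s\subset L^1_tL^2_y$, and
$$\phi(t,\cdot)=-\int(2\Lambda)^{-1}e^{-|t-t'|\Lambda}(V\phi)(t',\cdot)\,dt'.$$
Indeed, $\Delta-4$ maps both sides to $V\phi$, and the right side lies in $e^{2t}L^\infty_tL^2_y\subset e^{2t}L^2_{-s}$. So the two sides agree by Lemma 5.

Thus $F(t)=\|\phi(t,\cdot)\|_{L^2}$ satisfies $F\le Ce^{2t}$ and
$$F(t)\le\int e^{-2|t-t'|}b(t')F(t')\,dt',\qquad b=C\langle t\rangle^{-\alpha}.$$
Choose $R$ with $\int_{|t|>R}b\le1/2$. The weights $w_n=1+e^{2(t-n)}$ satisfy $e^{-2|t-t'|}w_n(t')\le w_n(t)$. Therefore $\sup F/w_n\le2\int_{-R}^RbF$.

Letting $n\to\infty$ shows that $F$, and hence $T\phi$, is bounded. But $\eta(\lambda)$ never vanishes when $E<0$. This contradicts Lemma 3(i) with $\eta=0$. ∎

By Lemmas 6 and 7, $\nu$ is bounded near every point outside $K$; on the unit circle we also use Fatou's lemma. Hence

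> **(∗)** $\chi_\lambda-1$ extends to a holomorphic $L^2_{-s}$-valued function on $\hat{\mathbb C}\setminus K$ that vanishes at $0$ and $\infty$.

If there is no bound state, the points of $K$ are removable too. Liouville's theorem then gives $\chi_\lambda\equiv1$, so $V\equiv0$. Therefore **every nonzero soliton has a bound state at a point of $K$**. Together with Lemma 1, this proves Theorem 3(a).

## 6. Proof of Theorem 1

Suppose $V\not\equiv0$ and $\limsup|x|^2|V|<\varepsilon$. Take $\alpha=7/4$ and $s=5/8$. In this section the constants $C,C_1$ depend only on $c$ and $\sigma$, and $R$ is large.

**Step 1: $W$ is also small.** Put $V_R=R^2V(R\,\cdot)$ and $W_R=R^2W(R\,\cdot)$ on $\Omega=\{1<|x|<2\}$. Let $I_R=\int_{|x|<R/2}V\in\mathbb R$.

Split (3) at $|\zeta|=R/2$. Inside, use $|(z-\zeta)^{-2}-z^{-2}|\le C|\zeta|R^{-3}$. Outside, use the $L^2$ isometry. This gives
$$\Big\|W_R-\frac{3I_R}{\pi z^2}\Big\|_{L^2(\Omega)}\le C\varepsilon.$$
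Equation (2) rescales to
$$2E\operatorname{Re}\partial W_R=\operatorname{Re}\partial\big[8R^{-2}\partial^2V_R+(2W(R\,\cdot)+c)V_R\big].$$
Test this against a fixed real $\varphi\in C_c^\infty(\Omega)$ with $\int\varphi\operatorname{Re}z^{-3}\ne0$. We obtain $|I_R|\le C\varepsilon$. Consequently
$$\|m\|_{L^2(R<|x|<2R)}\le C\varepsilon/R,\qquad\int_{|x|<R}m\le C\varepsilon\log R+O(1).\tag{9}$$

**Step 2: a lower bound for a bound state.** Take a bound state at $a\in K$, and let $Z=\Pi Y$ be as in (7). The relevant roots, $a$ and possibly $\tilde a$, are double by Lemma 1. So $\mathcal N^2=0$.

Put $y=|Z|>0$ and $n=|\mathcal NZ|$. By (7), almost everywhere on each ray,
$$\partial_ry\ge-n-Cmy,\qquad|\partial_rn|\le Cmy.\tag{10}$$
Hence $H=y+rn$ satisfies $\partial_rH\ge-CrmH$.

Write $[f]_R$ for the mean of $f$ over the circle $|x|=R$. Integrating in $r$ and in the angle, and using (9), we get $[\log H]_R\ge-C_1\varepsilon\log R-O(1)$. By Jensen's inequality,
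$$\liminf_{R\to\infty}R^{C_1\varepsilon}[H]_R>0.\tag{11}$$

**Step 3: an upper bound.** Since $y\in L^2_{-s}$, Cauchy–Schwarz and (9) give
$$\int_{R<|x|<2R}y=O(R^{1+s}),\qquad\int_{R<|x|<2R}\frac{my}{|x|}=O(R^{s-2}).$$
The first bound gives $R_j\to\infty$ with $[y]_{R_j}=O(R_j^{s-1})$. In particular $[n]_{R_j}\to0$. Integrating the second inequality in (10) from infinity then gives
$$[n]_R\le C\int_{|x|>R}\frac{my}{|x|}=O(R^{s-2}).$$
Thus $[H]_{R_j}=O(R_j^{s-1})=O(R_j^{-3/8})$.

Comparing with (11), we find $C_1\varepsilon\ge3/8$. The theorem holds with any $\varepsilon_0<3/(8C_1)$. ∎

## 7. Proof of Theorem 3(b)

By Lemma 1, $P(a)\notin\mathbb R$ for each $a\in K$, so $P(\tilde a)\ne P(a)$. Thus, for $\mu=P(a)$ and $\eta=\eta(a)$, the projection $\Pi$ has rank two. By Lemma 3(iii):

> **(∗∗)** Two elements of $S_{P(a)}$ are linearly dependent if their vectors $Y_1,Y_2$ are polynomially bounded and $Y_1\wedge Y_2$ is negligible.

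**Step 1: $\chi_\lambda$ is rational in $\lambda$.** If there is no bound state at $a\in K$, the singularity there is removable. Otherwise, let $\phi_*$ be a bound state.

By (∗∗), every limit $\phi$ in Lemma 6 is a nonzero multiple of $\phi_*$, and so has $\gamma=0$. Take a test function $\varphi$ with $\int\varphi\,\phi_*/e_a\ne0$. It follows that, as $\lambda\to a$,
$$\nu(\lambda)\to\infty\qquad\text{and}\qquad\nu(\lambda)\le C\Big|\int\varphi\chi_\lambda\Big|.$$
The holomorphic function $\int\varphi\chi_\lambda$ tends to infinity, so it has a pole. Hence $\chi_\lambda$ has a pole at $a$, of some order $n=n_a$. By (∗), $\chi_\lambda$ is rational in $\lambda$.

**Step 2: $n$ linear conditions at a pole of order $n$.** Near $a$, use a coordinate $\delta$ with $P(\lambda)=P(a)+\delta^2$. We claim there is a polynomial $h$, with $h(0)=1$, such that
$$\Psi(\delta):=h(\delta)\delta^n\psi_{\lambda(\delta)}=\sum_{j\ge0}\phi_j\delta^j\qquad\text{has}\qquad\phi_1=\phi_3=\dots=\phi_{2n-1}=0.\tag{12}$$
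For any $h$ with $h(0)=1$, we have $0\ne\phi_0\in S_{P(a)}$. Each $e_a^{-1}T\phi_j$ is polynomially bounded, because $\delta^n(\chi_\lambda-1)$ is holomorphic in $L^2_{-s}$.

Let $l<2n$ be odd, and suppose the odd coefficients below $l$ vanish. Both $\Psi(\pm\delta)$ lie in $S_{P(a)+\delta^2}$, so
$$\phi_l=\lim_{\delta\to0}\frac{\Psi(\delta)-\Psi(-\delta)}{2\delta^l}\in S_{P(a)}.$$
Moreover,
$$\frac{T\Psi(\delta)\wedge T\Psi(-\delta)}{e_{\lambda(\delta)}e_{\lambda(-\delta)}}=-2\delta^l\,\frac{T\phi_0\wedge T\phi_l}{e_a^2}+O(\delta^{l+1}).$$
On a small circle $|\delta|=\mathrm{const}$, the left side differs from
$$(-1)^n\delta^{2n}h(\delta)h(-\delta)\,\mathbf e(\lambda(\delta))\wedge\mathbf e(\lambda(-\delta))$$
by a function of $x$ that is negligible, uniformly in $\delta$.

Since $l<2n$, Cauchy's formula shows that $e_a^{-2}\,T\phi_0\wedge T\phi_l$ is negligible. By (∗∗), $\phi_l=\kappa\phi_0$ for a constant $\kappa$. Replacing $h$ by $(1-\kappa\delta^l)h$ removes $\phi_l$. Induction proves (12).

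**Step 3: solving the conditions.** Expand
$$\chi_\lambda=\sum_{j\le n}\gamma_{a,j}(x)\delta^{-j},\qquad h(\delta)\,e_\lambda/e_a=\sum_{j\geq 0} q_{a,j}(x)\delta^j,$$
and put $q_{a,j}=0$ for $j<0$. For $j\ge0$, $q_{a,j}$ is a polynomial with leading part $\ell_a^j/j!$, where $\ell_a$ is a nonzero multiple of $z-\sigma\bar z/a^2$. As $|a|\ne1$, we have $|\ell_a|\asymp|x|$.

Conditions (12) read
$$\sum_{j\le n}q_{a,2i-1-n+j}\,\gamma_{a,j}=0,\qquad1\le i\le n.\tag{13}$$
By partial fractions, the $\gamma_{a,j}$ with $j\le0$ are affine combinations, with constant coefficients, of the $\gamma_{a',j'}$ with $j'\ge1$. So (13), taken over all poles, is a square linear system for the latter, with polynomial coefficients.

Divide row $(a,i)$ by $\ell_a^{2i-1-n}$, and use the unknowns $\ell_a^j\gamma_{a,j}$. As $|x|\to\infty$, the matrix tends to a block diagonal matrix with blocks
$$\big(1/(2i-1-n+j)!\big)_{i,j=1}^n,$$
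where $1/l!=0$ for $l<0$.

These blocks are invertible. Indeed, a null vector gives a polynomial $g$ of degree less than $n$ with
$$e^\delta g(\delta)-e^{-\delta}g(-\delta)=O(\delta^{2n+1}).$$
The left side is annihilated by $(\partial_\delta^2-1)^n$, so it vanishes identically, and $g=0$.

The determinant of (13) is therefore a nonzero polynomial. By Cramer's rule, all $\gamma_{a,j}$ are rational in $x$. Finally, let $\lambda\to\infty$ in
$$\partial\bar\partial\chi_\lambda+\lambda\bar\partial\chi_\lambda+\sigma\lambda^{-1}\partial\chi_\lambda=\tfrac14V\chi_\lambda.$$
This gives $V=4\bar\partial\sum_{a\in K}\operatorname{Res}_{\lambda=a}\chi_\lambda$, which is rational. ∎
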